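\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand\F{\mathcal{F}}
\newcommand\E{\mathcal{E}}
\DeclareMathOperator\KG{KG}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\im{im}

\begin{document}

\title{Hedetniemi's conjecture can fail when one factor is a Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Hedetniemi's conjecture is known to hold for the tensor product of two Kneser graphs. We show that one Kneser factor is not enough: for every $m\ge 5$, there are an $m$-chromatic Kneser graph $G$ and a graph $H$ with $\chi(H)\ge m$ such that $\chi(G\times H)\le \lceil 4m/5\rceil$. On the other hand, we prove that if $n$ is large in terms of $k$, then the conjecture holds for the product of $\KG(n,k)$ with every graph.
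\end{abstract}

\section{Introduction}
The \emph{tensor product} $G\times H$ of two finite graphs has vertex set $V(G)\times V(H)$, and two pairs are adjacent when they are adjacent in both coordinates. A proper coloring of either factor pulls back to the product, so
\begin{equation}\label{eq:conj}
    \chi(G\times H)\le \min\{\chi(G),\chi(H)\}.
\end{equation}
Hedetniemi~\cite{Hed} conjectured that (\ref{eq:conj}) is never strict. El-Zahar and Sauer~\cite{ElSa} confirmed this when the right-hand side is at most $4$, and Burr, Erd\H os, and Lov\'asz~\cite{BuErLo} confirmed it when $\chi(G)=\chi(H)$ and each vertex of $G$ lies in a clique of size $\chi(G)-1$. A third classical case is that of Kneser graphs. For $n\ge 2k$, the \emph{Kneser graph} $\KG(n,k)$ has the $k$-subsets of $[n]$ as its vertices, with edges between disjoint sets, and Lov\'asz~\cite{Lo} proved that
\[
    \chi(\KG(n,k))=n-2k+2.
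\]
His topological lower bound passes to products, and hence equality holds in (\ref{eq:conj}) if both factors are Kneser graphs~\cite{HaMe,Hell,SiZs}. Zhu's survey~\cite{Zh25} gives a thorough account of these and other special cases.

The general conjecture was disproved by Shitov~\cite{Sh}. Later counterexamples achieved a constant-factor gap~\cite{HeWi,Zh20} or used very few colors~\cite{Ta,Wr}, and a recent preprint of Raanes~\cite{Ra} announces $4$-colorable products whose factors have arbitrarily large chromatic number. These works use blow-ups of sparse graphs, universal graphs for wide colorings, or generalized Borsuk graphs. They leave the question of whether the theorem on Kneser graphs survives when only one factor is a Kneser graph. The topological argument does not apply here, since it needs a topological bound for both factors. Neither does the clique condition, since the cliques of $\KG(n,k)$ have at most $n/k$ vertices. As far as we know, the question has not been decided in either direction.

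In this paper we answer it in the negative, for every chromatic number not covered by the theorem of El-Zahar and Sauer.

\begin{thm}\label{thm:main}
Suppose that $3\le n-2k\le \sqrt n/(5\log n)$, and let $m=n-2k+2$ be the chromatic number of $\KG(n,k)$. Then there is a simple graph $H$ with $\chi(H)\ge m$ and $\chi(\KG(n,k)\times H)\le\lceil 4m/5\rceil<m$.
\end{thm}

Theorem~\ref{thm:main} applies whenever $m\ge5$ is fixed and $k$ is large. If we instead fix $k$ and let $n$ grow, the answer is reversed.

\begin{thm}\label{thm:exact}
If $k\ge 2$ and $n\ge 100k^{13}4^k$, then every simple graph $H$ satisfies
\[
    \chi(\KG(n,k)\times H)=\min\{n-2k+2,\chi(H)\}.
\]
\end{thm}

Thus, for each large $k$, the statement that $\KG(n,k)$ satisfies Hedetniemi's conjecture against every graph is true for $n\le 2k+2$, false for a range of $n$ beginning at $2k+3$, and true again for all large $n$. We do not determine its truth in the remaining range, but we can limit the size of any failure.

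\begin{thm}\label{thm:approx}
If $k\ge2$ and $n\ge 2k$, then every simple graph $H$ satisfies
\[
    \chi(\KG(n,k)\times H)\ge\min\{\chi(H),\ell\},\qquad\text{where}\quad \ell=\max\left\{n-4k\log k,\ \frac{(n-2k)^2}{2n}\right\}.
\]
\end{thm}

In particular, a Kneser factor can make (\ref{eq:conj}) fail by at most $O(k\log k)$. Moreover, the chromatic number of the product tends to infinity whenever $\chi(H)$ and $(n-2k)/\sqrt n$ do.

The proof of Theorem~\ref{thm:main} starts from Shitov's strategy~\cite{Sh} of locating the part of $G$ that controls a coloring of an exponential graph. We also use the device of He and Wigderson~\cite{HeWi} of exhausting the extra colors with a clique. As in the work of Wrochna~\cite{Wr} and Tardif~\cite{Ta}, the relevant hypothesis on $G$ is a wide coloring, that is, a cover by sets with no short odd walk between two vertices of the same set. In those papers the number of sets is comparable to the number of colors used on the product. For a Kneser graph our cover has order $n$ sets, while we may have only four colors. The new ingredient is a halving argument (see Lemma~\ref{lem:localize}), which handles $D$ sets with any $c\ge4$ colors provided that odd walks of length $O(\log D)$ are excluded. For Theorems~\ref{thm:exact} and~\ref{thm:approx}, we show that every coloring of $\KG(n,k)$ with too few colors either has one very large class, or is made of stars outside a set of fewer than $k^4$ elements.

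We write $\log$ for the base-$2$ logarithm, $\ln$ for the natural logarithm, and $\sim$ for adjacency.

\section{Definitions and Basic Results}
All graphs are finite, and all are simple except possibly the exponential graphs defined next. Given a graph $G$ and an integer $c\ge1$, we use the word \emph{map} for an arbitrary function $\phi:V(G)\to[c]$. Two maps $\phi,\psi$ are \emph{co-proper} if no edge $u\sim v$ of $G$ has $\phi(u)=\psi(v)$. The \emph{exponential graph} $\E_c(G)$ has the maps as its vertices and the co-proper pairs as its edges. Its loops are the proper $c$-colorings of $G$, so it is simple when $\chi(G)>c$. Note that maps with disjoint images are always co-proper.

Exponential graphs control all products with $G$, in the following sense.

\begin{lem}[El-Zahar and Sauer, \cite{ElSa}]\label{lem:exp}
We have $\chi(G\times H)\le c$ if and only if there is a homomorphism from $H$ to $\E_c(G)$. In particular, $\chi(G\times\E_c(G))\le c$.
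\end{lem}

Indeed, a function $f:V(G)\times V(H)\to[c]$ is a proper coloring exactly when the maps $f(\cdot,h)$ and $f(\cdot,h')$ are co-proper for all $h\sim h'$.

We next recall a normalization from~\cite{HeWi}, which is due to Shitov~\cite{Sh} when $t=0$. In a proper coloring $\Psi$ of $\E_c(G)$ with color set $[c+t]$, the colors in $[c]$ are \emph{primary} and the other $t$ are \emph{secondary}. We call $\Psi$ \emph{suited} if the constant map with value $b$ has color $b$ for every $b\in[c]$, and every map $\phi$ with a primary color satisfies $\Psi(\phi)\in\im(\phi)$.

\begin{lem}\label{lem:suited}
Every proper $(c+t)$-coloring of $\E_c(G)$ becomes suited after renaming its colors.
\end{lem}
\begin{proof}
The constant maps form a clique, so we can rename the colors to satisfy the first condition. A map that omits the value $b$ is adjacent to the constant map $b$, and therefore does not have color $b$.
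\end{proof}

For $X\subseteq V(G)$ and $r\ge0$, let $B_r(X)$ be the set of vertices at distance at most $r$ from $X$. Say that $X$ is \emph{$s$-wide} if no walk of odd length at most $s$ has both ends in $X$. Kneser graphs with $n-2k$ small can be covered by few wide sets. The use of Hadamard matrices for this purpose is taken from the coloring of generalized Kneser graphs by Balogh, Cherkashin, and Kiselev~\cite{BaChKi}.

\begin{lem}\label{lem:cover}
If $s(n-2k)<\sqrt n$, then the vertices of $\KG(n,k)$ can be covered by $2^{\lceil\log n\rceil+1}$ sets, each of which is $s$-wide.
\end{lem}
\begin{proof}
Let $M=2^{\lceil\log n\rceil}$, and let $h_1,\ldots,h_M\in\{\pm1\}^n$ be the rows of a Hadamard matrix of order $M$, restricted to its first $n$ columns. For a $k$-set $A$, let $x_A\in\{\pm1\}^n$ be equal to $1$ exactly on $A$. For each $h\in\{\pm h_1,\ldots,\pm h_M\}$, put
\[
    V_h=\{A:\langle h,x_A\rangle\ge\sqrt n\}.
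\]
The columns are orthogonal, so $\sum_i\langle h_i,x_A\rangle^2=Mn$ for every $A$. Hence the sets $V_h$ cover all vertices.

If $A\sim A'$, then $x_A+x_{A'}$ has only $n-2k$ nonzero coordinates, so $|\langle h,x_A+x_{A'}\rangle|\le2(n-2k)$. For a walk $A_0,\ldots,A_r$ of odd length $r\le s$, this gives
\[
    \langle h,x_{A_0}+x_{A_r}\rangle=\sum_{j=0}^{r-1}(-1)^j\langle h,x_{A_j}+x_{A_{j+1}}\rangle\le 2s(n-2k)<2\sqrt n.
\]
So $A_0$ and $A_r$ do not both lie in $V_h$.
\end{proof}

\section{Local Colors}
Throughout this section, we fix a graph $G$, integers $t\ge0$ and $c\ge4t+4$, and a suited $(c+t)$-coloring $\Psi$ of $\E_c(G)$. Our goal is to find a small region of $G$ which decides the colors of many maps.

\begin{Def}
Let $X\subseteq V(G)$ and $j\in\{2,3\}$. We write $L_j(X)$ for the set of primary colors $b$ for which some map $\phi$ satisfies
\[
    \Psi(\phi)=b,\qquad \phi^{-1}(b)\subseteq X,\qquad |{\im(\phi)}|\le j.
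\]
Such a color is \emph{local} to $X$, and $\phi$ is a \emph{witness} for it.
\end{Def}

The sets $L_j(X)$ grow with $X$. Since $\Psi$ is suited, $L_j(V(G))=[c]$ and $L_j(\emptyset)=\emptyset$. Witnesses are useful because they forbid colors.

\begin{lem}\label{lem:forbid}
Let $\phi$ be a witness for $b\in L_j(X)$, and let $Y\supseteq B_1(X)$. If a map $\psi$ takes no value from $\im(\phi)$ on $Y$ and is equal to $b$ outside $Y$, then $\Psi(\psi)\ne b$.
\end{lem}
\begin{proof}
It suffices to check that $\phi$ and $\psi$ are co-proper. If $u\sim v$ and $\phi(u)=\psi(v)$, then $v\notin Y$ and the common value is $b$. But then $u\in X$, so $v\in B_1(X)\subseteq Y$, a contradiction.
\end{proof}

The next lemma splits a region in two, at the price of allowing witnesses with three values. The lemma after it returns to two values.

\begin{lem}\label{lem:split}
If $|L_2(X)|>t$ and $B_1(X)\subseteq Y_1\cup Y_2$, then $|L_3(Y_1)|>t$ or $|L_3(Y_2)|>t$.
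\end{lem}
\begin{proof}
Suppose that both sets have size at most $t$. Take distinct colors $b_0,\ldots,b_t\in L_2(X)$, with witnesses $\phi_0,\ldots,\phi_t$. One at a time, choose primary colors
\[
    p_i\notin L_3(Y_1)\cup\im(\phi_i),\qquad q_i\notin L_3(Y_2)\cup\im(\phi_i)\qquad(0\le i\le t)
\]
so that all $3t+3$ colors $b_i,p_i,q_i$ are distinct. Each choice must avoid the $t+1$ colors $b_0,\ldots,b_t$, at most $2t+1$ earlier choices, at most $t$ local colors, and at most one further value of $\phi_i$. This is possible because $4t+3<c$. Define
\[
\psi_i(v)=
\begin{cases}
    p_i & \text{if } v\in Y_1,\\
    q_i & \text{if } v\in Y_2\setminus Y_1,\\
    b_i & \text{otherwise}.
\end{cases}
\]
These $t+1$ maps have disjoint images, so they form a clique, and one of them, say $\psi_i$, has a primary color. That color is not $b_i$ by Lemma~\ref{lem:forbid}, so it is $p_i$ or $q_i$. Then $\psi_i$ is a witness for $p_i\in L_3(Y_1)$ or for $q_i\in L_3(Y_2)$, contrary to our choices.
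\end{proof}

\begin{lem}\label{lem:thin}
If $|L_3(X)|>t$, then $|L_2(B_1(X))|\ge c-2t-3$.
\end{lem}
\begin{proof}
Take distinct colors $b_0,\ldots,b_t\in L_3(X)$, with witnesses $\phi_0,\ldots,\phi_t$, and suppose that at least $2t+4$ primary colors lie outside $L_2(B_1(X))$. Among these we can choose distinct $p_0,\ldots,p_t$ with $p_i\notin\{b_0,\ldots,b_t\}\cup\im(\phi_i)$, since each choice has to avoid at most $t+(t+1)+2=2t+3$ colors. Let $\psi_i$ be equal to $p_i$ on $B_1(X)$ and to $b_i$ elsewhere. As before, these maps form a clique, so some $\psi_i$ has a primary color. By Lemma~\ref{lem:forbid}, that color is $p_i$. Hence $p_i\in L_2(B_1(X))$, a contradiction.
\end{proof}

Alternating the two lemmas gives a binary search, in which each halving enlarges the radius by only two.

\begin{lem}\label{lem:localize}
If $V(G)$ is the union of $2^d$ sets $V_1,\ldots,V_{2^d}$, then $|L_2(B_{2d}(V_i))|\ge c-2t-3$ for some $i$.
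\end{lem}
\begin{proof}
For a set $U$ of indices, write $V_U=\bigcup_{i\in U}V_i$. We show by induction on $r\le d$ that some $U$ of size $2^{d-r}$ satisfies $|L_2(B_{2r}(V_U))|\ge c-2t-3$. For $r=0$, take all the indices.

Given such a $U$ with $r<d$, divide it into halves $U_1$ and $U_2$, so that
\[
    B_1(B_{2r}(V_U))=B_{2r+1}(V_{U_1})\cup B_{2r+1}(V_{U_2}).
\]
Since $c-2t-3>t$, Lemma~\ref{lem:split} shows that $|L_3(B_{2r+1}(V_{U_j}))|>t$ for some $j\in\{1,2\}$. By Lemma~\ref{lem:thin}, the set $U_j$ has the required property for $r+1$.
\end{proof}

\section{The Construction}
We now show that many colors cannot be local to the neighborhood of a wide set. The clique used for this is a variant of the one in~\cite{Sh}.

\begin{lem}\label{lem:main}
Let $t\ge0$ and $c\ge4t+4$, and let $G$ be a graph with $\chi(G)>c$. If $V(G)$ is the union of $2^d$ sets, each of which is $(4d+7)$-wide, then $\chi(\E_c(G))>c+t$.
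\end{lem}
\begin{proof}
Otherwise, Lemma~\ref{lem:suited} gives a suited $(c+t)$-coloring $\Psi$. By Lemma~\ref{lem:localize}, there is a $(4d+7)$-wide set $X$ with $|L_2(B_{2d}(X))|\ge c-2t-3$. Abbreviate $B_r=B_r(X)$.

We claim that there are $t+2$ distinct colors $b_0,\ldots,b_{t+1}\in L_2(B_{2d+2})$ and two further primary colors $p,q$ such that each $b_i$ has a witness omitting both $p$ and $q$. If $t\ge1$, then $c-2t-3\ge t+2$, so we can pick $t+2$ local colors. Their witnesses use at most $2t+4\le c-2$ values in total, which leaves room for $p$ and $q$.

If $t=0$, take any $q\in L_2(B_{2d})$, and choose $p\ne q$ so that $q$ has a witness with image in $\{p,q\}$. Let $b_0,b_1$ be two other colors, and let $i\in\{0,1\}$. There are no secondary colors, so by Lemma~\ref{lem:forbid} the map equal to $b_i$ on $B_{2d+1}$ and to $q$ elsewhere has color $b_i$. Applying Lemma~\ref{lem:forbid} to this new witness, we find that the map equal to $b_{1-i}$ on $B_{2d+2}$ and to $b_i$ elsewhere has color $b_{1-i}$. These last maps, for $i=0$ and $i=1$, are the witnesses we need. This proves the claim.

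For each $a\in\{p,b_0,\ldots,b_{t+1}\}$, define
\[
\mu_a(v)=
\begin{cases}
    p & \text{if } v\in B_{2d+3} \text{ and } \dist(v,X)\text{ is even},\\
    q & \text{if } v\in B_{2d+3} \text{ and } \dist(v,X)\text{ is odd},\\
    a & \text{if } v\notin B_{2d+3}.
\end{cases}
\]
We check that $\mu_a$ and $\mu_{a'}$ are co-proper when $a\ne a'$. Let $u\sim v$. If both vertices lie in $B_{2d+3}$, then they are at different distances from $X$, since otherwise there would be an odd walk of length at most $4d+7$ with both ends in $X$. Their distances therefore differ by one, and they receive the values $p$ and $q$. If exactly one of them lies in $B_{2d+3}$, then it is at distance $2d+3$ and receives $q$, while the other receives $a$ or $a'$. If neither lies in $B_{2d+3}$, then they receive $a$ and $a'$. In every case the values differ.

The maps $\mu_a$ thus form a clique of size $t+3$. By Lemma~\ref{lem:forbid}, $\Psi(\mu_{b_i})\ne b_i$ for every $i$. As $\Psi$ is suited, each vertex of the clique has color $p$, color $q$, or a secondary color. There are only $t+2$ such colors, which is a contradiction.
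\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $G=\KG(n,k)$ and $d=\lceil\log n\rceil+1$. The hypothesis gives $\sqrt n\ge15\log n$, which forces $n>2^{15}$. Therefore
\[
    4d+7<4\log n+15<5\log n,
\]
and so $(4d+7)(n-2k)<\sqrt n$. By Lemma~\ref{lem:cover}, $V(G)$ is the union of $2^d$ sets that are $(4d+7)$-wide.

Set $t=\lfloor m/5\rfloor-1$ and $c=m-t-1=\lceil4m/5\rceil$. Since $m\ge5$, we have $t\ge0$ and $4t+4\le c<m$. The graph $H=\E_c(G)$ is simple, and Lemma~\ref{lem:main} gives $\chi(H)\ge c+t+1=m$. Finally, $\chi(G\times H)\le c$ by Lemma~\ref{lem:exp}.
\end{proof}

\section{Dominant Colors}
We turn to the lower bounds. From now on, $k\ge2$, $G=\KG(n,k)$, and $1\le c\le n-2k+1$, so that $\E_c(G)$ is simple. By Lemma~\ref{lem:exp}, our task is to color $\E_c(G)$ with $c$ colors.

The \emph{classes} of a map $\phi$ are the families $\phi^{-1}(b)$ of $k$-sets. Two families are \emph{cross-intersecting} if each member of the first meets each member of the second. Thus, $\phi$ and $\psi$ are co-proper exactly when $\phi^{-1}(b)$ and $\psi^{-1}(b)$ are cross-intersecting for every $b$.

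\begin{Def}
An element $x\in[n]$ is a \emph{center} of a family $\F$ if every $k$-set avoiding $x$ is disjoint from some member of $\F$. We say that $\F$ is \emph{dominant} if it has a center which is missing from one of its members, and that $\F$ is \emph{small} if it has no center.
\end{Def}

\begin{lem}\label{lem:centers}
Let $\F$ and $\F'$ be cross-intersecting. If $x$ is a center of $\F$, then every member of $\F'$ contains $x$. If $\F$ is dominant, then $\F'$ is small.
\end{lem}
\begin{proof}
The first statement is immediate from the definition. For the second, let $x$ be a center of $\F$ which is missing from $A\in\F$, and suppose that $y$ is a center of $\F'$. The first statement, applied to $\F'$, gives $y\in A$, so $y\ne x$. A $k$-set which contains $x$ and avoids $y$ must be disjoint from some member of $\F'$. This is impossible, since all these members contain $x$.
\end{proof}

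A map with a dominant class can therefore safely be given the color of that class. The remaining maps are highly structured. For such a map $\phi$, let $C(\phi)$ be the set of colors whose classes are small, and let $W(\phi)$ be the set of elements of $[n]$ which are not a center of any class. The count in the next proof is the usual rough estimate for families not contained in a star; compare~\cite{HiMi}.

\begin{lem}\label{lem:structure}
Suppose that $\phi$ has no dominant class, and write $C=C(\phi)$ and $W=W(\phi)$. Then every $k$-subset of $W$ has its color in $C$, and
\[
    |W|-|C|\ge n-c,\qquad |C|<|W|<k^4.
\]
Moreover, two disjoint $k$-subsets of $W$ have the same color.
\end{lem}
\begin{proof}
If a class is not small, then it has a center $x$, and all its members contain $x$. It has no second center $y$, as a $k$-set containing $x$ and avoiding $y$ meets all its members. So there are at most $c-|C|$ centers in total, whence
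\[
    |W|-|C|\ge n-c\ge2k-1.
\]
Also, a $k$-subset of $W$ contains no center, so its color lies in $C$. In particular $C\ne\emptyset$ and $|W|\ge2k$. Since $\chi(\KG(|W|,k))=|W|-2k+2>|C|$, two disjoint $k$-subsets of $W$ have the same color.

It remains to bound $|W|$. Let $\F$ be a small class. For each $x\in[n]$, there is a $k$-set $T_x$ which avoids $x$ and meets every member of $\F$. Every member of $\F$ thus contains a pair $\{x,y\}$ with $x\in T_1$ and $y\in T_x$. There are at most $k^2$ such pairs, so counting the $k$-subsets of $W$ gives
\[
    \binom{|W|}{k}\le|C|\,k^2\binom{|W|-2}{k-2}.
\]
Equivalently, $|W|(|W|-1)\le|C|\,k^3(k-1)$. As $|C|\le|W|-1$, we conclude that $|W|\le k^3(k-1)<k^4$.
\end{proof}

For Theorem~\ref{thm:approx}, we combine this with Kleitman's argument~\cite{Kl} for bounding a union of intersecting families. It rests on the Harris--Kleitman inequality~\cite{Ha,Kl}: if $S$ is a uniformly random subset of $[n]$ and $E_1,\ldots,E_r$ are events preserved under deleting elements of $S$, then $\Pr(E_1\cap\cdots\cap E_r)\ge\prod_i\Pr(E_i)$.

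\begin{proof}[Proof of Theorem~\ref{thm:approx}.]
Let $c=\chi(G\times H)$. We may assume that $c<\chi(H)$, and must show that $c\ge\ell$. Since $\ell\le n-2k$, we may also assume that $c\le n-2k+1$. By Lemma~\ref{lem:exp}, $\E_c(G)$ is not $c$-colorable.

Call a family \emph{large} if a uniformly random set $S\subseteq[n]$ contains one of its members with probability greater than $1/2$. Two large families are not cross-intersecting, because for some $S$ the first has a member inside $S$ and the second has a member inside $[n]\setminus S$. A family whose members share an element is not large. Together with Lemma~\ref{lem:centers}, this shows that two families, each of which is dominant or large, are never cross-intersecting. If every map had a dominant or large class, then giving each map the color of such a class would properly color $\E_c(G)$ with $c$ colors. Hence some map $\phi$ has no dominant class and no large class.

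Let $C$ and $W$ be as in Lemma~\ref{lem:structure}. For each $b\in C$, the set $S$ contains no member of $\phi^{-1}(b)$ with probability at least $1/2$. If all these events occur, then $|S\cap W|<k$. The Harris--Kleitman inequality therefore gives $2^{-|C|}\le2^{-|W|}\sum_{i<k}\binom{|W|}{i}$, so that
\[
    2^{n-c}\le2^{|W|-|C|}\le\sum_{i<k}\binom{|W|}{i}.
\]
The last sum is at most $(|W|+1)^{k-1}\le k^{4k}$, so $c\ge n-4k\log k$. It is also at most $\sum_{i<k}\binom ni\le2^ne^{-(n-2k)^2/(2n)}$ by Hoeffding's inequality, so $c\ge(n-2k)^2/(2n)$.
\end{proof}

To obtain the exact result, we must also color the maps that have neither a dominant nor a large class. Each of them has a monochromatic edge, and we record this edge and its color by means of a short list of random tests. The treatment of the color follows the passage from local colorings to ordinary colorings in~\cite{ErFuHa}.

\begin{lem}\label{lem:colorable}
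If $n\ge100k^{13}4^k$ and $c=n-2k+1$, then $\chi(\E_c(G))\le c$.
\end{lem}
\begin{proof}
Let $K=k^4$ and $M=\lfloor c/K\rfloor$. For each map $\phi$ with no dominant class, Lemma~\ref{lem:structure} lets us fix disjoint $k$-sets $A(\phi)$ and $A'(\phi)$ with a common color $j(\phi)\in C(\phi)$. A \emph{test} is a pair $(S,Z)$ with $S\subseteq[n]$ and $Z\subseteq[c]$, and $\phi$ \emph{passes} it if
\[
    A(\phi)\subseteq S,\qquad A'(\phi)\cap S=\emptyset,\qquad Z\cap C(\phi)=\{j(\phi)\}.
\]

We first show that two maps $\phi,\psi$ passing the same test are not co-proper. Suppose they are. The class $\psi^{-1}(j(\psi))$ contains two disjoint sets, so by Lemma~\ref{lem:centers} the class $\phi^{-1}(j(\psi))$ has no center. Thus $j(\psi)\in Z\cap C(\phi)$, and so $j(\psi)=j(\phi)$. Now $A(\phi)\subseteq S$ and $A'(\psi)\subseteq[n]\setminus S$ are disjoint, and $\phi(A(\phi))=\psi(A'(\psi))$. This is a contradiction.

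Next, choose $M$ independent random tests, where $S$ is uniform and $Z$ contains each color independently with probability $1/K$. Since $|C(\phi)|<K$, a given map passes each test with probability at least
\[
    4^{-k}\cdot\frac1K\left(1-\frac1K\right)^{K-1}\ge\frac{1}{eK4^k}.
\]
Whether $\phi$ passes depends only on the tuple $(A(\phi),A'(\phi),j(\phi),C(\phi))$, which takes at most $n^{2k}c^K\le n^{2K}$ values. By the union bound, there are $M$ tests such that every map with no dominant class passes at least one, provided that
\[
    M>2eK^24^k\ln n.
\]
To verify this, note that $\ln(100k^{13}4^k)\le9k$ for $k\ge2$. As $n/\ln n$ is increasing for $n\ge3$, we get $n\ge11K^34^k\ln n$. Hence $M\ge n/(2K)\ge5.5K^24^k\ln n$, which suffices.

Fix such tests, and fix disjoint sets $P_1,\ldots,P_M\subseteq[c]$ of size $K$. If $\phi$ has a dominant class, let $\Psi(\phi)$ be the color of one. Otherwise, choose $i$ such that $\phi$ passes the $i$th test, and let $\Psi(\phi)$ be any color in $P_i\setminus C(\phi)$, which is nonempty. In both cases, the class $\phi^{-1}(\Psi(\phi))$ has a center.

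Suppose that $\phi$ and $\psi$ are co-proper and $\Psi(\phi)=\Psi(\psi)=b$. Neither $\phi^{-1}(b)$ nor $\psi^{-1}(b)$ is small, so by Lemma~\ref{lem:centers} neither is dominant. Both maps were therefore colored by the second rule, using the same set $P_i$. But then both pass the $i$th test, which we have ruled out. Thus $\Psi$ is a proper $c$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}.]
Let $c=n-2k+1$ and $c'=\chi(G\times H)$. By (\ref{eq:conj}), we need only rule out the possibility that $c'\le c$ and $c'<\chi(H)$. In that case, form $H'$ from $H$ by adding $c-c'$ new vertices, each adjacent to all other vertices. Then $\chi(H')=\chi(H)+c-c'>c$.

For each new vertex $h$, the set $V(G)\times\{h\}$ is independent in $G\times H'$. Spending one new color on each such set shows that $\chi(G\times H')\le c$. By Lemma~\ref{lem:exp}, $H'$ has a homomorphism to $\E_c(G)$, so Lemma~\ref{lem:colorable} gives $\chi(H')\le c$. This contradiction completes the proof.
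\end{proof}

\begin{thebibliography}{99}

\bibitem{BaChKi} J.~Balogh, D.~Cherkashin, and S.~Kiselev, Coloring general Kneser graphs and hypergraphs via high-discrepancy hypergraphs, \emph{European J. Combin.} \textbf{79} (2019), 228--236.

\bibitem{BuErLo} S.~A. Burr, P.~Erd\H os, and L.~Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} \textbf{1} (1976), 167--190.

\bibitem{ElSa} M.~El-Zahar and N.~Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \emph{Combinatorica} \textbf{5} (1985), 121--126.

\bibitem{ErFuHa} P.~Erd\H os, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, and \'A.~Seress, Coloring graphs with locally few colors, \emph{Discrete Math.} \textbf{59} (1986), 21--34.

\bibitem{HaMe} H.~Hajiabolhassan and F.~Meunier, Hedetniemi's conjecture for Kneser hypergraphs, \emph{J. Combin. Theory Ser. A} \textbf{143} (2016), 42--55.

\bibitem{Ha} T.~E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

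\bibitem{HeWi} X.~He and Y.~Wigderson, Hedetniemi's conjecture is asymptotically false, \emph{J. Combin. Theory Ser. B} \textbf{146} (2021), 485--494.

\bibitem{Hed} S.~T. Hedetniemi, \emph{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

\bibitem{Hell} P.~Hell, An introduction to the category of graphs, \emph{Ann. New York Acad. Sci.} \textbf{328} (1979), 120--136.

\bibitem{HiMi} A.~J.~W. Hilton and E.~C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} \textbf{18} (1967), 369--384.

\bibitem{Kl} D.~J. Kleitman, Families of non-disjoint subsets, \emph{J. Combin. Theory} \textbf{1} (1966), 153--155.

\bibitem{Lo} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} \textbf{25} (1978), 319--324.

\bibitem{Ra} S.~Raanes, Counterexamples to the weak Hedetniemi conjecture, preprint (2026), arXiv:2608.07818.

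\bibitem{Sh} Y.~Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} \textbf{190} (2019), 663--667.

\bibitem{SiZs} G.~Simonyi and A.~Zsb\'an, On topological relaxations of chromatic conjectures, \emph{European J. Combin.} \textbf{31} (2010), 2110--2119.

\bibitem{Ta} C.~Tardif, The chromatic number of the product of 5-chromatic graphs can be 4, \emph{Combinatorica} \textbf{43} (2023), 1067--1073.

\bibitem{Wr} M.~Wrochna, Smaller counterexamples to Hedetniemi's conjecture, preprint (2020), arXiv:2012.13558.

\bibitem{Zh20} X.~Zhu, A note on the Poljak--R\"odl function, \emph{Electron. J. Combin.} \textbf{27} (2020), no.~3.

\bibitem{Zh25} X.~Zhu, A survey on Hedetniemi's conjecture, preprint (2025), arXiv:2502.16078.

\end{thebibliography}

\end{document}
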